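\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\edge}{\mathfrak{e}}
\newcommand{\cf}{\mathbf{1}}
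\newcommand{\HH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\drec}{drec}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\ram}{ram}

\title[Leading terms, one prime at a time]{Leading terms of anticyclotomic Stickelberger elements, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergunde and Gehrmann expressed the leading terms of anticyclotomic Stickelberger elements of Hilbert modular forms through automorphic $p$-adic periods. We give a short proof of this formula, with the exact lifting index in place of their bound for it. The relevant homology group of the torus is a left exact functor of its coefficients, and this reduces the case of $r$ exceptional primes to the case of one. Neither fundamental classes of $S$-units nor $r$-fold cup products are needed.
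\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When an elliptic curve $A/\Q$ has split multiplicative reduction at $p$, its $p$-adic $L$-function has a trivial zero at the central point. Mazur, Tate and Teitelbaum \cite{MTT} predicted, and Greenberg and Stevens \cite{GS} proved, that the derivative is the algebraic part of $L(A,1)$ times $\log_p(q)/\ord_p(q)$, where $q$ is the Tate period. The anticyclotomic counterpart is due to Bertolini and Darmon \cite{BD}.

Over a totally real field several primes can contribute a trivial zero at once. Spie\ss\ \cite{Sp} treated this for cyclotomic $p$-adic $L$-functions. After work of Molina \cite{Mo} on CM extensions, Bergunde and Gehrmann \cite{BG2} proved an anticyclotomic formula at finite level for an arbitrary quadratic extension; see \cite{FG} and \cite{HM} for later developments. This note gives a simpler proof of their formula.

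We recall the setting, leaving the definitions to the text. Let $E$ be a quadratic extension of a totally real field $F$ in which $d$ real places split. Let $\pi$ be a cuspidal representation of $\PGL_2$ over $F$ of parallel weight $2$, as in Section~\ref{automorphic}. Its ring of coefficients $R$ is assumed, as in \cite{BG2}, to be principal. Let $L/E$ be a finite anticyclotomic extension with group $\G$, and let $\m$ be an allowable modulus bounding its ramification. A generator $\kappa^\pi$ of the $\pi$-part of a quaternionic cohomology group gives a Stickelberger element $\Theta_\m(L/F,\pi)\in R[\G]$.

Let $S$ be the set of primes $\p\mid\m$ which split in $E$ and at which $\pi$ is Steinberg. Put $r=|S|$, write $\m^S$ for the prime-to-$S$ part of $\m$, and let $I\subseteq R[\G]$ be the augmentation ideal. The $\pi$-part of the cohomology with Steinberg coefficients at $S$ has a generator $\kappa_S$ modulo torsion, which maps to a multiple $e_S\kappa^\pi$. It also defines automorphic periods $q_\p\in F_\p^\ast\otimes R$ for $\p\in S$, by an equation \eqref{EQ} which involves a positive integer $n_\p$.

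\begin{Main}
The element $e_S\in R$ is non-zero, and it is a unit if $d=0$. We have $e_S\Theta_\m(L/F,\pi)\in I^r$, and in $I^r/I^{r+1}$
\[
e_S\prod_{\p\in S}n_\p\ord_\p(q_\p)\cdot\Theta_\m(L/F,\pi)
=e_S\prod_{\p\in S}n_\p\bigl(\rec_\p(q_\p)-1\bigr)\cdot\Theta_{\m^S}(E/F,\pi).
\]
\end{Main}

This is \cite[Theorem 4.5]{BG2}, with the sign determined and with $e_S$ in place of an integer $n_S$. For $d=0$ one has $n_S=1$, so the constants agree. For $d>0$ the integer $n_S$ enters the proof in \cite{BG2} only through the assertion that it is a multiple of $e_S$. Our formula holds for every multiple of $e_S$, but we neither use nor prove that particular bound (see Remark~\ref{constant}). The interpolation formula and the comparison with Tate periods in \cite{BG2} are independent results, which we do not revisit.

For a single prime $\p$ the theorem follows by telescoping. The Stickelberger element is the toric period of a test vector, and the period kills vectors of the form $(1-\varpi_\p)w$ with $w$ fixed by the local units. The test vector has this form modulo the augmentation ideal $I_\p$ of the decomposition group. It still has this form modulo $I_\p^2$ once the Steinberg representation is enlarged to the extension that defines $q_\p$.

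For several primes this only places the Stickelberger element in $\bigcap I_\p$, which is usually larger than $\prod I_\p$. The proof in \cite{BG2} therefore adapts the machinery of Dasgupta and Spie\ss\ \cite[Section 3]{DS}. It constructs fundamental classes of $S$-units in degree $d+r$, compares them as $S$ varies, and rewrites the Stickelberger cycle through an $r$-fold cup product of local cocycles.

We instead apply the one-prime argument to the cycle \emph{before} mapping the local tori to $\G$. In the group ring of the product of the local tori, the intersection of the local augmentation ideals equals their product. The cycle lies in a homology group of top degree, which is left exact in the coefficients and so commutes with intersections. This gives the order of vanishing, and the same exactness lets us find the leading term one prime at a time.

Several ingredients are borrowed. The one-prime argument is a form of the computations in \cite{BD} and \cite{Sp}, and the extensions of the Steinberg representation are those of Breuil \cite{Br} and Spie\ss. Lemma~\ref{exact} is close to the freeness properties of function spaces exploited in \cite{Sp}. The passage to an idelic group ring, where intersection and product agree, occurs in Hirose's work \cite[Section 1]{Hi} on Gross's conjecture; he combines it with acyclic modules built from Shintani cones and a chase through double complexes. Our contribution is to use left exactness with twisted coefficients, which replaces both that chase and the iterated cup products.

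\bigskip
\textbf{Notations}.
Unadorned tensor products are over $\Z$. A subscript $S$ on a family of modules, vectors or homomorphisms indexed by primes denotes their tensor product over $\p\in S$. We write $C^0$ and $C^0_c$ for locally constant functions and for those of compact support, and $\cf_Y$ for the characteristic function of $Y$. The adeles of $F$ away from $S$ are $\A^S$, and a superscript $\infty$ removes the real places. For a prime $\p$ of $F$ we let $\OO_\p\subseteq F_\p$ be the valuation ring and $\varpi_\p$ a uniformizer. Statements in \cite{BG2} are numbered as in the arXiv version.

\section{Homology classes on the torus}

This section contains the core of the proof and involves only the torus $T=E^\ast/F^\ast$ over $F$. We put $T_v=T(F_v)$ and abbreviate $\HH_i(T(F),M)$ to $\HH_i(M)$.

\subsection{The fundamental class}
For a prime $\p$ let $U_\p^{(m)}\subseteq T_\p$ be the image of the units of the order of conductor $\p^m$ in $E_\p$, and put $U_\p=U_\p^{(0)}$. For a real place $v$ let $U_v$ be the identity component of $T_v$. If $d=0$, we follow \cite{BG2} and replace $U_\p$ by an open torsion-free subgroup at one auxiliary prime, which is prime to all moduli and lies outside all sets $S$ below. Put $U=\prod_vU_v$, and define $U(\m)\subseteq U$ by using $U_\p^{(\ord_\p(\m))}$ at the primes $\p\mid\m$. Finally, set $X=T(\A)/U$ and $X^S=T(\A^S)/U^S$.

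The group $T(F)$ has finitely many orbits on $X$. Every stabilizer equals $\mathcal U=T(F)\cap U$, which is isomorphic to $\Z^d$ by the unit theorem. Shapiro's lemma gives
\[
\HH_d(\Z[X])=\HH_d(\mathcal U,\Z)\otimes\Z[T(F)\backslash X].
\]
The fundamental class $\vartheta$ is a fixed generator of $\HH_d(\mathcal U,\Z)$ tensored with the sum of all orbits. It is invariant under translation by $T(\A)$.

Given a $T(\A)$-module $M$ and $f\in M^U$, we write $[f]\in\HH_d(M)$ for the image of $\vartheta$ under $\Z[X]\to M$, $tU\mapsto tf$. This class is additive in $f$ and natural in $M$, and
\begin{equation}\label{invariance}
[tf]=[f]\qquad\text{for all }t\in T(\A).
\end{equation}

\subsection{Left exactness}
Let $S$ be a finite set of primes which split in $E$. For $\p\in S$ we choose a prime of $E$ above it, which identifies $T_\p$ with $F_\p^\ast$ and $U_\p$ with $\OO_\p^\ast$. Put $\St_\p=C_c^0(F_\p,\Z)$. If $N$ is a $T_\p$-module, then $T_\p$ acts on the functions $f\colon F_\p^\ast\to N$ by
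\[
(tf)(x)=t\cdot f(t^{-1}x),
\]
and we regard $\St_\p\otimes N=C_c^0(F_\p,N)$ as a submodule of this space. For any $T(F)$-module $N$ we set
\[
\cH_S(N)=\HH_d(\St_S\otimes N\otimes\Z[X^S]).
\]

\begin{Lemma}\label{exact}
For every $T(F)$-module $N$ and every $i>d$ we have
\[
\HH_i(\St_S\otimes N\otimes\Z[X^S])=0.
\]
In particular, the functor $\cH_S$ is left exact.
\end{Lemma}

\begin{proof}
Restriction to the cosets of $U_\p$ gives an exact sequence of $T_\p$-modules
\[
0\too\bigoplus_{n\in\Z}\Z\cdot\cf_{\varpi_\p^n\OO_\p}\too\St_\p\too\bigoplus_{n\in\Z}C^0(\varpi_\p^nU_\p,\Z)/\Z\too0.
\]
The outer terms are torsion-free, and $T_\p$ permutes their summands as it permutes $T_\p/U_\p$. Hence $\St_S\otimes N\otimes\Z[X^S]$ has a finite filtration with quotients of the form $\bigoplus_{x\in X}M_x$, where $\gamma M_x=M_{\gamma x}$ for $\gamma\in T(F)$. Such a module is a sum of modules induced from $\mathcal U\cong\Z^d$. By Shapiro's lemma it has no homology above degree $d$. Left exactness follows from the long exact sequence, since $\St_S\otimes\Z[X^S]$ is torsion-free.
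\end{proof}

\subsection{The universal class}\label{universal}
Fix integers $m_\p\geq0$ for $\p\in S$ and put
\[
A_\p=T_\p/U_\p^{(m_\p)},\qquad\Lambda_\p=\Z[A_\p],\qquad J_\p=\ker(\Lambda_\p\to\Z).
\]
We let $T_\p$ act on $\Lambda_\p$ through the tautological character $\chi_\p\colon T_\p\to\Lambda_\p^\ast$. In particular, $T(F)$ acts non-trivially on $\Lambda_S$ in general. The function
\[
f_\p=\chi_\p\cdot\cf_{U_\p}\in\St_\p\otimes\Lambda_\p
\]
is $U_\p$-invariant. Writing $1$ for the neutral element of $X^S$, we obtain a class $[f_S\otimes1]\in\cH_S(\Lambda_S)$.

\begin{Proposition}\label{theta}
There is a unique $\theta_S\in\cH_S(J_S)$ which maps to $[f_S\otimes1]$.
\end{Proposition}

\begin{proof}
Since $\Lambda_\p=\Z\oplus J_\p$ as an abelian group, the augmentation maps give an exact sequence
\[
0\too J_S\too\Lambda_S\too\bigoplus_{\p\in S}\Lambda_{S-\{\p\}}.
\]
The augmentation at $\p$ sends $f_\p$ to $\cf_{U_\p}=(1-\varpi_\p)\cf_{\OO_\p}$. By \eqref{invariance}, the class $[f_S\otimes1]$ therefore vanishes in each $\cH_S(\Lambda_{S-\{\p\}})$. Now apply Lemma~\ref{exact}.
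\end{proof}

\subsection{Its leading term}
We identify $A_\p$ with $J_\p/J_\p^2$ in the usual way. Thus $A_\p$ is written additively, $T_\p$ acts trivially on it, and the projection $\ell_\p\colon T_\p\to A_\p$ equals $\chi_\p-1$ modulo $J_\p^2$. Let
\[
\overline\theta_S\in\cH_S(A_S)
\]
be the image of $\theta_S$ under $J_S\to A_S=\bigotimes_{\p\in S}A_\p$.

Inside the functions $F_\p^\ast\to A_\p$ consider
\[
\E_\p=(\St_\p\otimes A_\p)\oplus\Z\cdot\ell_\p\cf_{\OO_\p}.
\]
The sum is direct because $\ord_\p$ factors through $A_\p$ and is unbounded near $0$. For $t\in T_\p$ the function $(1-t)(\ell_\p\cf_{\OO_\p})$ is constant near $0$, so it lies in $\St_\p\otimes A_\p$. We get an extension of $T_\p$-modules
\begin{equation}\label{ext}
0\too\St_\p\otimes A_\p\too\E_\p\too\Z\too0,
\end{equation}
which stays exact after tensoring with any module.

\begin{Proposition}\label{derivative}
The class $\overline\theta_S$ has the following properties.
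\begin{enumerate}[(i)]
\item The map $\ord_S\colon A_S\to\Z$ sends it to $\bigl[\bigotimes_{\p\in S}\cf_{\OO_\p}\otimes1\bigr]\in\cH_S(\Z)$.
\item Let $\p\in S$ and $\Sigma=S-\{\p\}$. Then $\overline\theta_S$ lies in the image of the boundary map
\[
\HH_{d+1}(\St_\Sigma\otimes A_\Sigma\otimes\Z[X^S])\too\cH_S(A_S)
\]
attached to \eqref{ext}.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $\Lambda'_\p=\Z[T_\p/U_\p]$, with augmentation ideal $J'_\p$. The image of $f_\p$ in $\St_\p\otimes\Lambda'_\p$ is
\[
\cf_{U_\p}=(1-\varpi_\p)\cf_{\OO_\p}+f'_\p,\qquad\text{where }f'_\p=(\chi_\p(\varpi_\p)-1)\cdot\cf_{\varpi_\p\OO_\p},
\]
and all these functions are $U_\p$-invariant. Applying \eqref{invariance} to one factor after another, we see that $\theta_S$ maps to $[f'_S\otimes1]$ in $\cH_S(\Lambda'_S)$. By left exactness this already holds in $\cH_S(J'_S)$. The composite $J_\p\to A_\p\to\Z$ factors through $J'_\p$ and sends $f'_\p$ to $\cf_{\varpi_\p\OO_\p}=\varpi_\p\cf_{\OO_\p}\in\St_\p$. One more use of \eqref{invariance} proves (i).

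(ii) Put $Y=\St_\Sigma\otimes J_\Sigma\otimes\Z[X^S]$, so that
\[
\theta_\Sigma\in\HH_d(\Z[T_\p/U_\p]\otimes Y)\quad\text{and}\quad\theta_S\in\HH_d(\St_\p\otimes J_\p\otimes Y).
\]
Translation by $\varpi_\p$ fixes $[f_\Sigma\otimes1]$, and hence fixes $\theta_\Sigma$ by uniqueness. For a $T_\p$-module $M$ and $f\in M^{U_\p}$, let $[f]_\p\in\HH_d(M\otimes Y)$ be the image of $\theta_\Sigma$ under $tU_\p\mapsto tf$. Then $[\varpi_\p f]_\p=[f]_\p$. Moreover, $[f_\p]_\p$ is the image of $\theta_S$ in $\cH_S(\Lambda_\p\otimes J_\Sigma)$. Indeed, this group injects into $\cH_S(\Lambda_S)$, where both classes become $[f_S\otimes1]$.

Inside the functions $F_\p^\ast\to\Lambda_\p/J_\p^2$ consider the $T_\p$-module
\[
W=\St_\p\otimes(\Lambda_\p/J_\p^2)+\E_\p.
\]
It contains the $U_\p$-invariant function $w=\chi_\p\cf_{\OO_\p}=\cf_{\OO_\p}+\ell_\p\cf_{\OO_\p}$, and the image of $f_\p$ in $W$ is $(1-\varpi_\p)w$. Thus $\theta_S$ vanishes in $\HH_d(W\otimes Y)$.

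The augmentation identifies $W/\E_\p$ with $\St_\p$, and $\HH_{d+1}(\St_\p\otimes Y)=0$ by Lemma~\ref{exact}. Therefore $\theta_S$ already vanishes in $\HH_d(\E_\p\otimes Y)$. Applying $J_\Sigma\to A_\Sigma$, we find that $\overline\theta_S$ vanishes in $\HH_d(\E_\p\otimes\St_\Sigma\otimes A_\Sigma\otimes\Z[X^S])$. By the long exact sequence of \eqref{ext}, this is the claim.
\end{proof}

\section{Quaternionic Stickelberger elements}

We recall the Stickelberger elements of \cite[Sections 2.3 and 2.4]{BG2} and obtain them by specializing $\theta_S$. From now on $R$ is the ring of integers of a number field.

\subsection{Special modular symbols}
Let $B\supseteq E$ be a quaternion division algebra over $F$ whose split real places are exactly those that split in $E$. Write $\ram(B)$ for its set of ramified primes, and put $G=B^\ast/F^\ast\supseteq T$. Fix an ideal $\n$ prime to $\ram(B)$, the compact open subgroup $K\subseteq G(\A^\infty)$ given by an Eichler order of level $\n$, and a locally constant character $\epsilon\colon\prod_{v\mid\infty}G(F_v)\to\{\pm1\}$.

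Let $S$ be a set of $r$ primes which split in $E$ and divide $\n$ exactly once. For $\p\in S$ we identify $G_\p=G(F_\p)$ with $\PGL_2(F_\p)$ so that $t\in T_\p$ acts on $\PP(F_\p)$ as multiplication by $t$. The map $f\mapsto f-f(\infty)$ then identifies the Steinberg representation $C^0(\PP(F_\p),\Z)/\Z$ with $\St_\p$. We view $G_\p/K_\p$ as the set of oriented edges of the Bruhat--Tits tree. An edge $\edge$ points towards a compact open set of ends $\Omega(\edge)\subseteq\PP(F_\p)$.

Define $G(\A)$-modules
\[
V^S=\Z[G(\A^{S,\infty})/K^S]\otimes\Z(\epsilon),\qquad V_S=\St_S\otimes V^S.
\]
The module of $S$-special modular symbols is $\M(S)=\HH^d(G(F),\Hom(V_S,R))$. The maps $\edge\mapsto\cf_{\Omega(\edge)}$ give a surjection $V_\emptyset\to V_S$, and hence the evaluation map
\[
\Ev\colon\M(S)\too\M(\emptyset).
\]
Let $\kappa\in\M(S)$, and let $N$ be an $R$-module with trivial $T(F)$-action. Restriction to $T(F)$ and the cap product give a map
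\[
\langle\kappa,\cdot\rangle\colon\HH_d(V_S\otimes N)\too N,
\]
which is natural in $N$.

\subsection{Anticyclotomic Stickelberger elements}
To each allowable modulus $\m$, Bergunde and Gehrmann attach a coset $g_\m\in G(\A^\infty)/K$. Allowability imposes no condition at split primes. With a suitably scaled coordinate on $\PP(F_\p)$, their cosets have the following properties by construction, and any cosets with these properties will do:
\begin{itemize}
\item $g_\m$ is fixed by $U(\m)$, and its component at a prime $\q$ depends only on $\ord_\q(\m)$;
\item its component at $\p\in S$ is the edge $\edge$ with $\Omega(\edge)=U_\p^{(m)}$ if $m=\ord_\p(\m)\geq1$, and with $\Omega(\edge)=\OO_\p$ if $m=0$.
\end{itemize}

Let $L/E$ be a finite anticyclotomic extension with group $\G$. Its Artin map is a homomorphism $\rec\colon T(\A)/T(F)\to\G$, with local components $\rec_\p$. We assume that $\rec$ is trivial on $U(\m)$, and we let $T(\A)$ act on $R[\G]$ through $\rec$.

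\begin{Def}
The Stickelberger element of $\kappa\in\M(\emptyset)$ is
\[
\Theta_\m(L/F,\kappa)=\langle\kappa,[\phi]\rangle\in R[\G],\qquad\text{where }\phi=\sum_{u\in U/U(\m)}ug_\m\otimes\rec(u).
\]
\end{Def}

This is the cap product $\Delta_\m(\kappa)\cap c_L$ of \cite{BG2}. Both pair $\kappa$ with the image of $\vartheta$ under $xU\mapsto\sum_{t\in xU/U(\m)}\epsilon(t_\infty)\,t^\infty g_\m\otimes\rec(t)$.

Assume from now on that every $\p\in S$ divides $\m$, and take $m_\p=\ord_\p(\m)$ in Section~\ref{universal}. Put
\[
\phi^S=\sum_{u\in U^S/U(\m)^S}ug_\m^S\otimes\rec(u)\in V^S\otimes R[\G],
\]
and let $\phi_0^S\in V^S\otimes R$ be its image under the augmentation. Let $\xi\in\HH_d(V_S\otimes A_S\otimes R)$ be the image of $\overline\theta_S$ under the map $\Z[X^S]\to V^S\otimes R$, $t\mapsto t\phi_0^S$. For $\kappa\in\M(S)$ we define
\[
D(\kappa)=\langle\kappa,\xi\rangle\in A_S\otimes R.
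\]
Let $I_\p\subseteq I$ be the ideal generated by the elements $\rec_\p(t)-1$. The homomorphisms $\drec_\p\colon A_\p\to I/I^2$, $t\mapsto\rec_\p(t)-1$, multiply to an $R$-linear map $\drec_S\colon A_S\otimes R\to I^r/I^{r+1}$.

\begin{Theorem}[Order of vanishing]\label{vanishing}
For every $\kappa\in\M(S)$ the element $\Theta_\m(L/F,\Ev\kappa)$ lies in $\prod_{\p\in S}I_\p$. Furthermore,
\begin{align*}
\Theta_\m(L/F,\Ev\kappa)&\equiv\drec_S(D(\kappa))\bmod I^{r+1},\\
\Theta_{\m^S}(E/F,\Ev\kappa)&=\ord_S(D(\kappa)).
\end{align*}
\end{Theorem}

\begin{proof}
The maps $\rec_\p$ extend to a ring homomorphism $\rec\colon\Lambda_S\to R[\G]$. Consider the $T(\A)$-equivariant map
\[
\rho\colon\Lambda_S\otimes\Z[X^S]\too V^S\otimes R[\G],\qquad a\otimes t\longmapsto\rec(a)\cdot t\phi^S.
\]
By the description of $g_\m$ at $S$, the image of $\phi$ in $V_S\otimes R[\G]$ is $(\mathrm{id}\otimes\rho)(f_S\otimes1)$. Hence $\Theta_\m(L/F,\Ev\kappa)=\langle\kappa,\rho_\ast\theta_S\rangle$.

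The restriction of $\rho$ to $J_S\otimes\Z[X^S]$ takes values in $V^S\otimes\prod_\p I_\p$. Modulo $V^S\otimes I^{r+1}$ it is $a\otimes t\mapsto\drec_S(\overline a)\cdot t\phi_0^S$, where $\overline a$ is the image of $a$ in $A_S$. The first two claims follow by naturality of the pairing. The last is Proposition~\ref{derivative}(i), since the components of $g_{\m^S}$ at $S$ map to the functions $\cf_{\OO_\p}$.
\end{proof}

\begin{Remark}
Non-split primes can be carried along. Suppose that $\q\mid\m$ is non-split, and that the factor of $V^S$ at $\q$ is replaced by the Steinberg representation or, for inert $\q$, by its unramified quadratic twist. As a $T_\q$-module this is $C^0(T_\q,\Z)/\Z$. We may enlarge $U_\q$ to the compact group $T_\q$ without changing the Stickelberger element, because the transfer to a subgroup of finite index in $\Z^d$ preserves fundamental classes. The component of $\phi^S$ at $\q$ is then $\pm\rec_\q$, which equals $\pm(\rec_\q-1)$ modulo constants. So the proof above gives a further factor $I_\q$ for each such prime.
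\end{Remark}

\section{Automorphic forms}\label{automorphic}

This section provides the special modular symbol to which Theorem~\ref{vanishing} is applied. The argument is the standard one of \cite[Proposition 5.8 and Lemma 6.2]{Sp}, included for completeness.

Let $\pi$ be a cuspidal representation of $\PGL_2(\A)$ which is discrete series of weight $2$ at the real places and an unramified twist of Steinberg at $\ram(B)$. Let $\n$ be the part of its conductor prime to $\ram(B)$, and let $\lambda_\q$ be its Hecke eigenvalues. Let $R$ be the ring of integers of its field of definition $\Q_\pi$; we assume that $R$ is principal. We also assume that $\pi_\p$ is Steinberg for all $\p\in S$.

For a Hecke module $H$ which is finitely generated over $R$, let $H_\pi$ be the generalized eigenspace in $H\otimes_R\Q_\pi$ for the $\lambda_\q$ at the unramified primes of $\pi$. This is an exact functor. We use the following well-known consequences of Matsushima's formula, the Jacquet--Langlands correspondence \cite{JL}, strong multiplicity one and the theory of new vectors \cite{Ca}.
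\begin{itemize}
\item The space $\M(\emptyset)_\pi$ is a line, on which reversing the edges at any $\p\in S$ acts by $-1$.
\item If $\n$ is replaced by a proper divisor, then $\HH^i(G(F),\Hom(V_\emptyset,R))_\pi=0$ for all $i$.
\end{itemize}
Choose $\kappa^\pi\in\M(\emptyset)$ whose image generates the intersection of this line with the image of $\M(\emptyset)$. We put $\Theta_\m(L/F,\pi)=\Theta_\m(L/F,\kappa^\pi)$.

Let $C_{0,\p}$ be the free abelian group on the vertices of the tree at $\p$. Let $C_{1,\p}$ be the one on the oriented edges, modulo sums of opposite edges. The compactly supported cohomology and the homology of the tree give exact sequences of $G_\p$-modules, both split over $\Z$:
\begin{gather}
0\too C_{0,\p}\too C_{1,\p}\xrightarrow{\ \edge\mapsto\cf_{\Omega(\edge)}\ }\St_\p\too0,\label{tree1}\\
0\too C_{1,\p}\too C_{0,\p}\too\Z\too0.\label{tree2}
\end{gather}

\begin{Lemma}\label{new}
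For each $\p\in S$ let $M_\p$ be one of $C_{0,\p}$, $C_{1,\p}$, $\St_\p$ and $\Z$. Then $H=\HH^i(G(F),\Hom(M_S\otimes V^S,R))$ is finitely generated for every $i$. If $M_\p=C_{0,\p}$ for some $\p$, then $H_\pi=0$.
\end{Lemma}

\begin{proof}
By the long exact sequences of \eqref{tree1} and \eqref{tree2}, we may assume that each $M_\p$ is $C_{0,\p}$ or $C_{1,\p}$. Then $H$ is a finite sum of cohomology groups of arithmetic groups with coefficients of rank one, so it is finitely generated. After inverting $2$ it is a direct summand of the cohomology of level $\n/\prod\p$, where the product runs over the primes with $M_\p=C_{0,\p}$.
\end{proof}

Let $\M(S)^\pi\subseteq\M(S)$ be the submodule on which the Hecke operators at all $\q\notin S\cup\ram(B)$ act by $\lambda_\q$.

\begin{Corollary}\label{index}
The module $\M(S)^\pi$ has rank one. If $\kappa_S$ generates it modulo torsion, then $\Ev\kappa_S=e_S\kappa^\pi$ modulo torsion, with $0\neq e_S\in R$. If $d=0$, then $e_S$ is a unit.
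\end{Corollary}

\begin{proof}
By Lemma~\ref{new} and \eqref{tree1}, the map $\Ev$ identifies $\M(S)_\pi$ with the subspace of $\M(\emptyset)_\pi$ on which all edge reversals at $S$ act by $-1$. This subspace is the whole line. Since $\Ev$ commutes with the Hecke operators outside $S$, the first two claims follow.

If $d=0$, modular symbols are invariant linear forms. The form $e_S^{-1}\kappa_S$ pulls back to $\kappa^\pi$ along the surjection $V_\emptyset\to V_S$, so it is $R$-valued. It thus lies in $\M(S)^\pi=R\kappa_S$.
\end{proof}

\section{$\mathcal L$-invariants}

We recall the definition of the periods and combine it with Proposition~\ref{derivative}(ii).

\subsection{Extensions of the Steinberg representation}
Let $\p\in S$, and let $\ell\colon F_\p^\ast\to N$ be a continuous homomorphism to a prodiscrete abelian group. Consider the pairs $(\varphi,y)$, where $y\in\Z$ and $\varphi\colon F_\p^2-\{0\}\to N$ is continuous and satisfies
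\[
\varphi(sa,sc)=\varphi(a,c)+y\,\ell(s)\qquad\text{for all }s\in F_\p^\ast.
\]
Let $\E(\ell)$ be the group of such pairs modulo those with $y=0$ and $\varphi$ constant. The action on column vectors makes it an extension of $G_\p$-modules
\[
0\too C(\PP(F_\p),N)/N\too\E(\ell)\xrightarrow{\ y\ }\Z\too0.
\]
Its class $b_\ell\in\HH^1(G_\p,C(\PP(F_\p),N)/N)$ is natural in $N$. It is the class of \cite[Section 4.1]{BG2}, where $\varphi$ is viewed as a function of the first column of a matrix.

\begin{Lemma}\label{restriction}
The restriction of $b_{\ell_\p}$ to $T_\p$ is, up to sign, the class of \eqref{ext}.
\end{Lemma}

\begin{proof}
Send $(\varphi,y)\in\E(\ell_\p)$ to the function $x\mapsto\varphi(1,x^{-1})-\varphi(1,0)$ on $F_\p^\ast$. This map is $T_\p$-equivariant, because $t$ is represented by $\mathrm{diag}(1,t^{-1})$. Since $A_\p$ is discrete, the function vanishes for large $x$ and equals $\varphi(0,1)-\varphi(1,0)-y\,\ell_\p(x)$ for small $x$. We obtain a map $\E(\ell_\p)\to\E_\p$ which is the identity on $\St_\p\otimes A_\p$ and induces $-1$ on $\Z$.
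\end{proof}

Let $N$ be one of $\Z$, $A_\p$ and $F_\p^\ast$, and let $\kappa\in\M(S)$. Integration in the variable at $\p$, which is a limit of Riemann sums, gives a cup product
\[
\kappa\cup b_\ell\in\HH^{d+1}\bigl(G(F),\Hom(\St_{S-\{\p\}}\otimes V^S,N\otimes R)\bigr).
\]
It is compatible with the maps $F_\p^\ast\to A_\p\to\Z$. We write $\univ_\p$ for the identity of $F_\p^\ast$, and we write the module $F_\p^\ast\otimes R$ additively.

\begin{Def}
An element $Q\in F_\p^\ast\otimes R$ is a \emph{period} of $\kappa\in\M(S)$ at $\p$ if
\[
(\kappa\cup b_{\ord_\p})\otimes Q=\ord_\p(Q)\cdot\kappa\cup b_{\univ_\p}.
\]
\end{Def}

\subsection{Leading terms}
For $Q\in F_\p^\ast\otimes R$, the symbol $\rec_\p(Q)-1$ stands for the image of $Q$ in $I/I^2$ under the $R$-linear extension of $\drec_\p$.

\begin{Theorem}[Leading term]\label{leading}
Let $\kappa\in\M(S)$, and let $Q_\p$ be a period of $\kappa$ at $\p$ for each $\p\in S$. Then in $I^r/I^{r+1}$ we have
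\[
\prod_{\p\in S}\ord_\p(Q_\p)\cdot\Theta_\m(L/F,\Ev\kappa)=\prod_{\p\in S}\bigl(\rec_\p(Q_\p)-1\bigr)\cdot\Theta_{\m^S}(E/F,\Ev\kappa).
\]
\end{Theorem}

\begin{proof}
Fix $\p\in S$ and put $\Sigma=S-\{\p\}$. Let $P_\p$ be the endomorphism $x\mapsto\ord_\p(x)Q_\p$ of $A_\p\otimes R$. Projected to $A_\p\otimes R$, the definition of a period says that $P_\p$ multiplies $\kappa\cup b_{\ell_\p}$ by $\ord_\p(Q_\p)$.

Up to sign, the boundary map of \eqref{ext} is the cap product with its class (see \cite[Chapter V]{Bro} for the formal properties of these products). By Proposition~\ref{derivative}(ii) and Lemma~\ref{restriction}, we can therefore write $\xi=b_{\ell_\p}\cap\eta$ with $\eta\in\HH_{d+1}(\St_\Sigma\otimes V^S\otimes A_\Sigma\otimes R)$. It follows that
\[
D(\kappa)=\pm(\kappa\cup b_{\ell_\p})\cap\eta.
\]
So $P_\p$, acting on the factor at $\p$ of $A_S\otimes R$, multiplies $D(\kappa)$ by $\ord_\p(Q_\p)$. Applying the maps $P_\p$ one after another, we get
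\[
\prod_{\p\in S}\ord_\p(Q_\p)\cdot D(\kappa)=\Bigl(\prod_{\p\in S}P_\p\Bigr)D(\kappa)=\ord_S(D(\kappa))\cdot\bigotimes_{\p\in S}Q_\p,
\]
where the last tensor product is over $R$. Now apply $\drec_S$ and Theorem~\ref{vanishing}.
\end{proof}

An \emph{automorphic period} in the sense of \cite[Definition 4.4]{BG2} is an element $q_\p\in F_\p^\ast\otimes R$ with
\begin{equation}\label{EQ}
n_\p\,(\kappa_S\cup b_{\ord_\p})\otimes q_\p=n_\p\gamma_\p\cdot\kappa_S\cup b_{\univ_\p}.
\end{equation}
Here $n_\p$ and $\gamma_\p$ are positive integers, chosen in \cite{BG2} so that a solution exists. Our argument applies to any positive integers $n_\p$, $\gamma_\p$ and any solution.

\begin{proof}[Proof of the Main Theorem]
We first check that $\kappa_S\cup b_{\ord_\p}$ is not torsion. The pair $(\min(\ord_\p a,\ord_\p c),1)$ is fixed by $\PGL_2(\OO_\p)$, so it defines a $G_\p$-map $C_{0,\p}\to\E(\ord_\p)$. Since
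\[
\min(\ord_\p a,\ord_\p c)-\min(\ord_\p a+1,\ord_\p c)=\cf_{\OO_\p}(a/c)-1,
\]
this map exhibits $\E(\ord_\p)$ as the pushout of \eqref{tree2} along $C_{1,\p}\to\St_\p$. Up to sign, $\cup\, b_{\ord_\p}$ is therefore the pullback along $C_{1,\p}\to\St_\p$ followed by the boundary map of \eqref{tree2}. By Lemma~\ref{new}, both become isomorphisms after applying $H\mapsto H_\pi$.

Applying $\ord_\p$ to \eqref{EQ} now gives $\ord_\p(q_\p)=\gamma_\p$. Hence $Q_\p=n_\p q_\p$ is a period of $\kappa_S$. Since $R[\G]$ is torsion-free, Corollary~\ref{index} gives
\[
\Theta_\m(L/F,\Ev\kappa_S)=e_S\Theta_\m(L/F,\pi),
\]
and likewise for $\m^S$ and $E$. It also gives the assertions about $e_S$. The remaining claims are Theorems~\ref{vanishing} and~\ref{leading} for $\kappa=\kappa_S$.
\end{proof}

\begin{Remark}\label{constant}
The integer $n_S$ of \cite{BG2} is built from exponents of torsion subgroups in degree $d$ and from the numbers $|\OO_\p/\p|+1$. It is asserted there, by analogy with \cite[Lemma 2.9]{BG1}, that $n_S$ annihilates the cokernel of $\Ev$ on $\pi$-parts, and it is used as a multiple of $e_S$. Whenever $e_S\mid n_S$, multiplying the Main Theorem by $n_S/e_S$ gives the formula exactly as printed in \cite{BG2}. For $d=0$ this divisibility is Corollary~\ref{index}. For $d>0$ we have not been able to confirm it: lifting an eigenclass also involves cohomology in degrees below $d$, which does not enter the definition of $n_S$. This is why the theorem is stated with the exact index.
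\end{Remark}

\end{document}
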